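\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Xb}{X_{\mathrm{ban}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{An Elementary Continuation of the Maass Lift\\
with Applications to the Banana Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The banana manifold $\Xb$ is a Calabi-Yau threefold whose Donaldson-Thomas
partition function in fiber classes is an infinite product, found by J.~Bryan.
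S.~Pietromonaco deduced that the associated Gromov-Witten potentials $F_g$,
$g\ge2$, are Maass lifts of weak Jacobi forms, and hence meromorphic Siegel
modular forms of weight $2g-2$. The hard step, which he quotes from the
literature, is to continue such a lift beyond its region of convergence and to
locate its poles. We give a short proof of his theorem which includes this step.
We write the Hecke operators using matrices that carry a given point into the
fundamental domain of $SL_2(\Z)$. The lift then converges absolutely, apart from
finitely many subseries. These sum to rational functions of a single
exponential, which exhibit the poles.
\end{abstract}

\section{Introduction}

Let $S\to\mathbb{P}^1$ be a generic rational elliptic surface. Blowing up the
diagonal in $S\times_{\mathbb{P}^1}S$ gives the \emph{banana manifold} $\Xb$, a
smooth projective Calabi-Yau threefold of Euler characteristic $24$. The curve
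classes in the fibers of $\Xb\to\mathbb{P}^1$ are spanned by three rational
curves $C_1,C_2,C_3$. We write $\dd=(d_1,d_2,d_3)$ for the class $\sum d_iC_i$,
and set
\[
\mathbf{Q}^{\dd}=Q_1^{d_1}Q_2^{d_2}Q_3^{d_3},\qquad
\|\dd\|=4d_1d_2-(d_3-d_1-d_2)^2,\qquad
F_g=\sum_{\dd\ge0}\mathrm{GW}_{g,\dd}(\Xb)\,\mathbf{Q}^{\dd}.
\]
A point $\Omega=\sm{\tau}{z}{z}{\sigma}$ of the Siegel upper-half plane $\HH_2$
will also be written $(\tau,z,\sigma)$. The variables are related by
\[
q=e^{2\pi i\tau}=Q_2Q_3,\qquad y=e^{2\pi iz}=Q_3,\qquad
Q=e^{2\pi i\sigma}=Q_1Q_3 .
\]
Let $B_k$ be the Bernoulli numbers, let $E_k$ be the Eisenstein series with
constant term $1$, and let
\[
\Theta(\tau,z)=(y^{1/2}-y^{-1/2})\prod_{n\ge1}
\frac{(1-yq^n)(1-y^{-1}q^n)}{(1-q^n)^2}.
\]
Its square is a weak Jacobi form of weight $-2$ and index $1$.

\emph{Our goal is an elementary proof of the following theorem, the main result of
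S.~Pietromonaco's thesis \cite{P}.} The theorem also appears in the appendix to
\cite{Br}.

\begin{thm}\label{main}
Assume the GW/DT correspondence for $\Xb$, and let $g\ge2$.
\begin{enumerate}
\item[(i)] The potential $F_g$ is the Maass lift
\[
F_g=\ML(\varphi_g),\qquad
\varphi_g=\frac{6|B_{2g}|}{g(2g-2)!}\,E_{2g}(\tau)\,\Theta(\tau,z)^2 .
\]
\item[(ii)] The series $F_g$ converges for small $|Q_i|$, and it extends to a
meromorphic Siegel modular form of weight $2g-2$ for $Sp_4(\Z)$.
\item[(iii)] If $\chi_{10}$ is the Igusa cusp form, then $\chi_{10}^{g-1}F_g$ is
a holomorphic Siegel modular form of weight $12g-12$.
\end{enumerate}
\end{thm}

The hypothesis is the one made in \cite{P}. It has since been established by
J.~Pardon \cite{Pa}, in the stable pairs form which is equivalent to it by
\cite{Bri}. Our geometric starting point is also that of \cite{P}, namely
J.~Bryan's product formula and the value of the degree zero invariants. Both are
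stated in Section \ref{sec:GW}. Neither says anything about convergence or
automorphy on $\HH_2$, and we use no result of \cite{P} or of the appendix to
\cite{Br}.

From this starting point (i) is a formal computation, and the difficulty lies in
(ii) and (iii). For a holomorphic Jacobi form the Maass lift converges on all of
$\HH_2$, and modularity follows from two evident symmetries \cite[\S6]{EZ}. For a
weak Jacobi form it need not converge on all of $\HH_2$. At this point
\cite[\S7.3.1]{P}, following a suggestion of G.~Oberdieck, quotes two results of
H.~Aoki: one for the modularity and one for the denominator.

We know of three earlier methods for results of this kind. R.~Borcherds first
treated unimodular lattices using Hardy-Ramanujan-Rademacher asymptotics for the
Fourier coefficients \cite{B95}. He later treated all even lattices
\cite[Theorem 14.3]{B98} using the regularized theta integral of Harvey and Moore
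\cite{HM}. Alternatively, one can clear denominators and invoke the automatic
convergence of symmetric formal Fourier-Jacobi series \cite{A,AIP}, which rests on
comparing dimensions with spaces of Siegel modular forms.

The continuation given here uses only the fundamental domain of $SL_2(\Z)$ and the
geometric series. It needs no coefficient asymptotics, theta integrals, dimension
counts or structure theorems. No Siegel modular form has to be known in advance,
since $\chi_{10}$ is produced by the same argument.

The method has antecedents in one variable. Estimating a modular function at Hecke
points by first moving those points with $SL_2(\Z)$ is a classical device; see for
instance P.~Cohen \cite{C}. Bringmann, Kane, L\"obrich, Ono and Rolen
\cite[Theorem 1.1(4)]{BKLOR} approximate the Hecke translates of the $j$-function
by exponentials indexed by bottom rows of matrices, using Poincar\'e series and
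the Weil bound. Our exceptional terms are analogous to their main terms.

\subsection{Outline of Topics}

Section \ref{sec:Hecke} sets up the Maass lift. This material is standard and
follows \cite{EZ,B95}. The new argument is Proposition \ref{cont} in Section
\ref{sec:cont}, from which we deduce the modularity and the denominator. In
Section \ref{sec:GW} we return to the banana manifold and prove Theorem
\ref{main}.

\section{Hecke Operators and the Maass Lift}\label{sec:Hecke}

Fix an even integer $k\ge2$, and put $\Gamma_1=SL_2(\Z)$ and $\Gamma_2=Sp_4(\Z)$.
Let $\mathcal{M}$ be the set of integer matrices $M=\sm abcd$ of positive
determinant. Given such a matrix, we always write
\[
N=\det M,\qquad j=c\tau+d .
\]
It acts on $\HH_2$, and on functions $H$ on $\HH_2$, by
\[
M\Omega=\Big(\frac{a\tau+b}{j},\ \frac{Nz}{j},\ N\sigma-\frac{Ncz^2}{j}\Big),
\qquad (H|M)(\Omega)=N^{k-1}j^{-k}H(M\Omega).
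\]
The map $\Omega\mapsto M\Omega$ is the usual action of the symplectic similitude
with blocks $\mathrm{diag}(a,N)$, $\mathrm{diag}(b,0)$, $\mathrm{diag}(c,0)$,
$\mathrm{diag}(d,1)$. Hence $H|M|M'=H|MM'$. In this way $\Gamma_1$ becomes a
subgroup of $\Gamma_2$, and we also write $H|\gamma$ for the usual weight $k$
action of any $\gamma\in\Gamma_2$. A \emph{meromorphic Siegel modular form} of
weight $k$ is a meromorphic function on $\HH_2$ fixed by this action.

Let $\varphi$ be a weak Jacobi form of weight $k$ and index $1$. This means that
$\varphi$ is holomorphic on $\HH\times\mathbb{C}$, that $Q\varphi$ is fixed by
$\Gamma_1$, and that
\[
\varphi(\tau,z)=\sum_{n,l\in\Z}f(4n-l^2)\,q^ny^l,\qquad
f(D)=0\ \text{ for }D<-1 .
\]
We also set $f(D)=0$ for $D\equiv1,2\pmod 4$. The polylogarithm
\[
\Li_{1-k}(w)=\sum_{a\ge1}a^{k-1}w^a=\Big(w\frac{d}{dw}\Big)^{k-1}\frac{w}{1-w}
\]
is a rational function. Its only pole is at $w=1$ and has order $k$.

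\begin{defn}
The Maass lift of $\varphi$ is the formal series
$\ML(\varphi)=\sum_{N\ge0}Q^N(\varphi|V_N)$, where
\begin{align}
Q^N(\varphi|V_N)&=\sum_{M\in\Gamma_1\backslash\mathcal{M},\ \det M=N}(Q\varphi)|M
\qquad(N\ge1),\label{VN}\\
\varphi|V_0&=f(0)\Big(-\frac{B_k}{2k}+\sum_{n\ge1}\Li_{1-k}(q^n)\Big)\notag\\
&\qquad+f(-1)\Big(\sum_{n\ge0}\Li_{1-k}(q^ny)
+\sum_{n\ge1}\Li_{1-k}(q^ny^{-1})\Big).\label{V0}
\end{align}
\end{defn}

The sum \eqref{VN} does not depend on the choice of coset representatives, and it
is fixed by $\Gamma_1$. The customary representatives are $\sm ab0m$ with
$a,m\ge1$, $am=N$ and $b$ modulo $m$. There are at most $N^2$ of them. Such a
matrix sends $\Omega$ to $\big((a\tau+b)/m,\,az,\,am\sigma\big)$, so summing roots
of unity gives
\begin{equation}\label{bsum}
\sum_{b\bmod m}(Qq^ny^l)\big|\sm ab0m=
\begin{cases}
a^{k-1}\big(Q^mq^{n/m}y^l\big)^a&\text{if }m\mid n,\\
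0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{series}
The Maass lift is the following power series in $Q_1,Q_2,Q_3$:
\begin{equation}\label{ML}
\ML(\varphi)=-\frac{B_k}{2k}f(0)
+\sum_{\dd\ge0,\ \dd\ne0}f(\|\dd\|)\,\Li_{1-k}(\mathbf{Q}^{\dd}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{V0} and \eqref{bsum}, the non-constant part of $\ML(\varphi)$ is
$\sum f(4nm-l^2)\Li_{1-k}(Q^mq^ny^l)$. Here $m,n\ge0$ and $l\in\Z$, with $l>0$ if
$m=n=0$. Put $\dd=(m,n,m+n+l)$, so that $Q^mq^ny^l=\mathbf{Q}^{\dd}$ and
$4nm-l^2=\|\dd\|$. If $m+n>0$, a non-zero term has $l^2\le4nm+1<(m+n+1)^2$, and so
$d_3\ge0$ holds automatically.
\end{proof}

All of the poles we meet will come from translates of one function.

\begin{defn}
A polar term is a function $\Li_{1-k}(y)|\gamma$ with $\gamma\in\Gamma_2$. A
meromorphic function on $\HH_2$ has standard poles if it is locally of the form
\[
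(\text{a holomorphic function})+f(-1)\cdot(\text{a finite sum of polar terms}).
\]
\end{defn}

\begin{lem}\label{polar}
If $4nm-l^2=-1$, then $\Li_{1-k}(Q^mq^ny^l)$ is a polar term.
\end{lem}

\begin{proof}
The form $nX^2+lXY+mY^2$ has discriminant $1$. By Gauss's lemma it factors over
$\Z$ as $(u_1X+u_2Y)(u_3X+u_4Y)$, and $U=\sm{u_1}{u_2}{u_3}{u_4}$ satisfies
$(\det U)^2=1$. The off-diagonal entry of $U\Omega U^T$ is $n\tau+lz+m\sigma$. The
map $\Omega\mapsto U\Omega U^T$ comes from $\Gamma_2$, and its automorphy factor
is trivial because $k$ is even.
\end{proof}

The constant Fourier-Jacobi coefficient is handled by elliptic functions, as in
\cite{B95}.

\begin{lem}\label{zero}
The function $\varphi|V_0$ is meromorphic on $\HH_2$, has standard poles, and is
fixed by $\Gamma_1$.
\end{lem}

\begin{proof}
On a compact set, \eqref{V0} converges uniformly once finitely many terms are
removed. Together with Lemma \ref{polar}, this proves the first two claims. Put
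$\kappa=(k-1)!/(2\pi i)^k$. The classical formulas
$\Li_{1-k}(e^{2\pi iw})=\kappa\sum_{r\in\Z}(w+r)^{-k}$ and
$-B_k/2k=\kappa\,\zeta(k)$ give
\[
\varphi|V_0=\kappa\,\frac{f(-1)}{z^k}+\kappa\sum_{0\ne\omega\in\Z\tau+\Z}
\Big(\frac{f(-1)}{(z+\omega)^k}+\frac{f(0)}{2\omega^k}\Big).
\]
This converges absolutely if $k\ge4$. If $k=2$, then $\varphi(\tau,0)$ is a
modular form of weight two and so vanishes. Thus $f(0)=-2f(-1)$, and we have a
multiple of the absolutely convergent series defining $\wp$. In both cases the sum
is homogeneous of degree $-k$ in the pair $(z,\Z\tau+\Z)$, which is the asserted
invariance.
\end{proof}

\section{The Maass Lift as a Meromorphic Siegel Modular Form}\label{sec:cont}

\subsection{Reduced Representatives and Meromorphic Continuation}

Define the height
\[
h=h(\Omega)=\frac{\det\im\Omega}{\im\tau}=\im\sigma-\frac{(\im z)^2}{\im\tau}.
\]
Over each $(\tau,z)\in\HH\times\mathbb{C}$, the fiber of $\HH_2$ is the half-plane
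$h>0$.

\begin{lem}\label{size}
Let $M\in\mathcal{M}$, and put $\xi=2\im(z\bar\jmath)/\im\tau$ and
$\rho=4n-l^2+(l+\xi)^2$. Then the absolute value of $(Qq^ny^l)|M$ is
\[
N^{k-1}|j|^{-k}\exp\Big(-2\pi Nh-\frac{\pi}{2}\,\rho\,\im M\tau\Big).
\]
\end{lem}

\begin{proof}
For $M=1$ this is the identity
\[
\im(\sigma+n\tau+lz)
=h+\frac{\im\tau}{4}\Big(4n-l^2+\Big(l+\frac{2\im z}{\im\tau}\Big)^2\Big).
\]
In general, apply it at $M\Omega$. We have $\im M\tau=N\im\tau/|j|^2$ and
$\im(Nz/j)=N\im(z\bar\jmath)/|j|^2$. Moreover $h(M\Omega)=Nh(\Omega)$, because
$\det\im M\Omega=N^2|j|^{-2}\det\im\Omega$.
\end{proof}

For triangular representatives $\im M\tau$ can be arbitrarily small, and then the
growth of $f(D)$ matters. We will instead keep $\im M\tau$ bounded below. Large
terms can then occur only where $\rho<0$, and $\rho$ \emph{depends on $M$ only
through its bottom row.}

\begin{prop}\label{cont}
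Locally in $(\tau,z)$, the series $G=\sum_{N\ge1}Q^N(\varphi|V_N)$ converges
uniformly for $h$ sufficiently large. It extends to a meromorphic function on
$\HH_2$ with standard poles.
\end{prop}

\begin{proof}
Let $B$ be an open ball about a point $(\tau_0,z_0)$, with compact closure in
$\HH\times\mathbb{C}$, on which $\tau$ stays within hyperbolic distance $\log2$ of
$\tau_0$. Let $\varepsilon>0$. We will continue $G$ to
\[
W=\{\Omega:\ (\tau,z)\in B,\ h>\varepsilon\}.
\]

\emph{Step 1: the representatives.}
Let $\mathcal{F}=\{\tau\in\HH:|\tau|\ge1,\ -\frac12\le\operatorname{Re}\tau<\frac12\}$.
Call $M\in\mathcal{M}$ \emph{reduced} if $M\tau_0\in\mathcal{F}$ and the first
non-zero entry of its bottom row is positive. Choose one reduced matrix in each
coset $\Gamma_1M$, and let $\mathcal{R}$ be the set of these. A reduced matrix
with $\im M\tau_0>1$ is the only reduced matrix in its coset, so it belongs to
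$\mathcal{R}$. Since $M$ acts on $\HH$ by a hyperbolic isometry, on $B$ we have
\begin{equation}\label{low}
\im M\tau\ \ge\ \tfrac12\im M\tau_0\ \ge\ \tfrac{\sqrt3}{4}\ >\ \tfrac13
\qquad(M\in\mathcal{R}).
\end{equation}
Using $\mathcal{R}$ in \eqref{VN} and expanding $\varphi$, we obtain
\begin{equation}\label{big}
G=\sum_{M\in\mathcal{R}}\ \sum_{4n-l^2\ge-1}f(4n-l^2)\,(Qq^ny^l)|M .
\end{equation}
The \emph{type} of a term is $(c,d,n,l)$, where $(c,d)$ is the bottom row of $M$.
Call a type \emph{exceptional} if
\[
\rho\,\im\tau<-2\varepsilon|j|^2\quad\text{at some point of }B .
\]
At such a point $-1\le\rho<0$, which forces
\begin{equation}\label{exc}
|c\tau+d|^2<\frac{\im\tau}{2\varepsilon},\qquad 4n-l^2=-1,\qquad |l+\xi|<1 .
\end{equation}
The first condition leaves finitely many $(c,d)$, and the other two then leave
finitely many $(n,l)$. So there are only finitely many exceptional types. If
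$\varepsilon$ is large there are none, since $|j|\ge\min(1,\im\tau)$.

\emph{Step 2: the non-exceptional terms converge.}
For a term of non-exceptional type we have, throughout $B$,
\[
\rho\,\im M\tau\ \ge\ \rho/3-2\varepsilon N .
\]
Where $\rho\ge0$ this follows from \eqref{low}. Where $\rho<0$ it follows from
$\rho\,\im M\tau=N\rho\,\im\tau/|j|^2\ge-2\varepsilon N$. Put $D=4n-l^2$. By Lemma
\ref{size}, the term is bounded on $W$ by
\[
C\,N^{k-1}e^{-\pi\varepsilon N}\cdot|f(D)|\,e^{-\pi D/6}\cdot e^{-\pi(l+\xi)^2/6},
\]
where $C$ depends only on $B$ and $k$. The sum $\sum_le^{-\pi(l+\xi)^2/6}$ is
bounded independently of $\xi\in\mathbb{R}$. The sum $\sum_D|f(D)|e^{-\pi D/6}$ is
finite, because the Fourier series of $\varphi$ converges absolutely at
$(\tau,z)=(i/3,0)$. As $\mathcal{R}$ has at most $N^2$ elements of determinant
$N$, their non-exceptional terms have total size
$O(N^{k+1}e^{-\pi\varepsilon N})$, uniformly on $W$.

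The non-exceptional terms therefore sum to a holomorphic function on $W$. Taking
$\varepsilon$ large proves the first assertion of the proposition. It also shows
that all of \eqref{big} converges absolutely for large $h$, where we may
consequently group its terms by type.

\emph{Step 3: each exceptional type is summed in closed form.}
Fix an exceptional type $(c,d,n,l)$ occurring in \eqref{big}. Let $m=\gcd(c,d)$,
and choose $\gamma\in\Gamma_1$ with bottom row $(c/m,d/m)$. The elements of
$\mathcal{M}$ with bottom row $(c,d)$ are
\[
M_{a,b}=\sm ab0m\gamma\quad(a\ge1,\ b\in\Z),
\qquad\text{and}\qquad M_{a,b}\,\tau_0=\frac{a\,\gamma\tau_0+b}{m}.
\]
For each $a$, exactly $m$ consecutive values of $b$ put the real part of this
point in $[-\frac12,\frac12)$, and only these $M_{a,b}$ can lie in $\mathcal{R}$.
Once $a\im\gamma\tau_0>m$, all $m$ of them do, by Step 1. Now apply \eqref{bsum}
for each such $a$. Up to finitely many terms, each holomorphic on $\HH_2$, the
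terms of our type sum to $0$ if $m\nmid n$, and otherwise to
\[
f(-1)\sum_{a\ge1}a^{k-1}\big(Q^mq^{n/m}y^l\big)^a\Big|\gamma
=f(-1)\,\Li_{1-k}\big(Q^mq^{n/m}y^l\big)\Big|\gamma .
\]
By \eqref{exc} and Lemma \ref{polar}, this is $f(-1)$ times a polar term.

We have continued $G$ to $W$, with standard poles. The sets $W$ cover $\HH_2$. A
non-empty intersection of two of them is connected, and on it both continuations
equal $G$ for large $h$. Hence the continuations glue.
\end{proof}

\subsection{Modularity and the Denominator}

With the continuation available, the symmetry argument for holomorphic Jacobi
forms \cite[\S6]{EZ} applies. We recover the two statements which \cite{P} takes
from Aoki's work.

\begin{thm}\label{mod}
The power series \eqref{ML} converges for small $|Q_i|$. It extends to a
meromorphic Siegel modular form of weight $k$ with standard poles.
\end{thm}

\begin{proof}
By Lemma \ref{zero} and Proposition \ref{cont}, $F=\varphi|V_0+G$ is meromorphic
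on $\HH_2$ with standard poles. The group $\Gamma_1$ and the integer translations
of $\tau,z,\sigma$ preserve $h$ and fix every $Q^N(\varphi|V_N)$. They therefore
fix $F$ where $h$ is large, and hence everywhere.

For large $s$, the series $\sum_{N\ge0}Q^N(\varphi|V_N)$ has holomorphic terms and
converges uniformly on a neighborhood of the set $\im(\tau,z,\sigma)=(1,\frac12,s)$,
which is compact modulo translations. So \eqref{ML} is the Fourier series of $F$
there, and it converges absolutely. Being a power series, it also converges on
\[
P=\{\Omega:\ |Q_1|<e^{-2\pi(s-1/2)},\ |Q_2|<e^{-\pi},\ |Q_3|<e^{-\pi}\}\subset\HH_2 .
\]
The set $P$ is convex and meets that neighborhood, so the sum equals $F$ on $P$.

The element $V\in\Gamma_2$ which interchanges $\tau$ and $\sigma$ interchanges
$Q_1$ and $Q_2$, and so it fixes the series \eqref{ML}. Thus $F|V=F$ on the
non-empty open set $P\cap VP$, and hence everywhere. Finally, $\Gamma_2$ is
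generated by the translations and the inversion $\Omega\mapsto-\Omega^{-1}$
\cite[\S3]{K}. The inversion is the product of $\sm0{-1}10\in\Gamma_1$ with its
conjugate by $V$. Therefore $F$ is fixed by $\Gamma_2$.
\end{proof}

We keep the notation $\ML(\varphi)$ for the continuation. As in \cite{P}, we take
$\chi_{10}=\ML(\eta^{24}\Theta^2)$ as the definition of the Igusa cusp form, where
$\eta$ is the Dedekind eta function.

\begin{cor}\label{denom}
The product $\chi_{10}^{k/2}\ML(\varphi)$ is a holomorphic Siegel modular form of
weight $6k$.
\end{cor}

\begin{proof}
For $\eta^{24}\Theta^2$ the coefficients $f(-1)$ and $f(0)$ vanish. By Theorem
\ref{mod}, $\chi_{10}$ is therefore a holomorphic Siegel modular form of weight
$10$, and it has no $V_0$ term. Since $\Theta^2$ vanishes to order two at $z=0$,
the triangular representatives show that every $(\eta^{24}\Theta^2)|V_N$ vanishes
to order at least two there. The same holds for $\chi_{10}$, first for large $h$,
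then along all of $z=0$, and by periodicity along $z\in\Z$.

It follows that $\chi_{10}^{k/2}\Li_{1-k}(y)$ is holomorphic. Applying elements of
$\Gamma_2$ in weight $6k$, we see that $\chi_{10}^{k/2}$ times any polar term is
holomorphic. The claim now follows from Theorem \ref{mod}.
\end{proof}

\section{The Automorphy of the Banana Potentials}\label{sec:GW}

\subsection{The Donaldson-Thomas Partition Function}

Let $t=e^{2\pi ix}=e^{i\lambda}$. The equivariant elliptic genus of
$\mathbb{C}^2$ is
\[
\Phi_0(\tau,z,x)=-\frac{\Theta(\tau,z+x)\,\Theta(\tau,z-x)}{\Theta(\tau,x)^2}
=\sum_{n,l}c_{4n-l^2}(t)\,q^ny^l .
\]
By the product defining $\Theta$, each $c_D(t)$ is a Laurent polynomial divided by
$(1-t)^2$. Write $\sum_rc(D,r)t^r$ for its expansion at $t=0$. The geometric
inputs are the following.

\begin{enumerate}
\item[(a)] \emph{Bryan's formula} \cite[Theorem 4 and \S2]{Br}. With $-t$ tracking
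the holomorphic Euler characteristic, the reduced Donaldson-Thomas partition
function of $\Xb$ in fiber classes is
\[
Z'_{\mathrm{DT}}=\prod_{\dd\ge0,\ \dd\ne0}\ \prod_{r\in\Z}
\big(1-\mathbf{Q}^{\dd}t^r\big)^{-12c(\|\dd\|,r)} .
\]
\item[(b)] \emph{The GW/DT correspondence.} Substituting $t=e^{i\lambda}$ in the
rational functions which are the coefficients of $\log Z'_{\mathrm{DT}}$ gives
\[
\sum_{g\ge0}\lambda^{2g-2}\sum_{\dd\ne0}\mathrm{GW}_{g,\dd}(\Xb)\,\mathbf{Q}^{\dd}.
\]
\item[(c)] \emph{The degree zero invariants} \cite{FP}. For a smooth projective
Calabi-Yau threefold $X$ and $g\ge2$,
\[
\mathrm{GW}_{g,0}(X)=\frac{\chi(X)}{2}\cdot
\frac{|B_{2g}|\,B_{2g-2}}{2g\,(2g-2)\,(2g-2)!}.
\]
\end{enumerate}

In \cite{P} the next lemma is quoted from work of J.~Zhou. It also follows
directly from an identity of Weierstrass.

\begin{lem}\label{lambda}
For $g\ge2$, the coefficient of $\lambda^{2g-2}$ in $12\Phi_0$ is $\varphi_g$.
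\end{lem}

\begin{proof}
Let $\wp(x)=x^{-2}+O(x^2)$ be the Weierstrass function of $\Z\tau+\Z$. Then
\[
\Phi_0=\frac{\Theta(\tau,z)^2}{4\pi^2}\,\big(\wp(x)-\wp(z)\big).
\]
Indeed, for generic $z$ both sides are even elliptic functions of $x$ with poles
only on the lattice. Both have principal part $\Theta(\tau,z)^2/(2\pi x)^2$ at
$x=0$, and both vanish at $x=z$. Now insert the Laurent expansion
\[
\frac{\wp(x)}{4\pi^2}=\frac1{\lambda^2}
+\sum_{g\ge2}\frac{|B_{2g}|}{2g\,(2g-2)!}\,E_{2g}(\tau)\,\lambda^{2g-2}.\qedhere
\]
\end{proof}

\subsection{The Potentials as Maass Lifts}

\begin{proof}[Proof of Theorem \ref{main}]
The computation for (i) is the one in \cite{P}. Put $k=2g-2$, and let $f(D)$ be
the Fourier coefficients of $\varphi_g$, which is a weak Jacobi form of weight $k$
and index $1$. By (a),
\[
\log Z'_{\mathrm{DT}}=\sum_{\dd\ge0,\ \dd\ne0}\ \sum_{a\ge1}
\frac{12\,c_{\|\dd\|}(t^a)}{a}\,\mathbf{Q}^{a\dd}.
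\]
By Lemma \ref{lambda}, the coefficient of $\lambda^k$ in $12c_D(e^{ia\lambda})$ is
$a^kf(D)$. Hence (b) gives
\[
F_g=\mathrm{GW}_{g,0}(\Xb)
+\sum_{\dd\ge0,\ \dd\ne0}f(\|\dd\|)\,\Li_{1-k}(\mathbf{Q}^{\dd}).
\]
Since $E_{2g}\Theta^2=y-2+y^{-1}+O(q)$, we have
$f(0)=-12|B_{2g}|/\big(g\,(2g-2)!\big)$. With $\chi(\Xb)=24$, formula (c) then
reads $\mathrm{GW}_{g,0}(\Xb)=-\frac{B_k}{2k}f(0)$. Comparing with Lemma
\ref{series} proves (i). Parts (ii) and (iii) are Theorem \ref{mod} and Corollary
\ref{denom} applied to $\varphi_g$.
\end{proof}

\end{document}
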